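\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Caffarelli-Kohn-Nirenberg inequality]{Stability of the Caffarelli-Kohn-Nirenberg inequality: a short proof that the best constant is attained}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Wei and Wu that the Bianchi-Egnell constant $c_{BE}$ of the Caffarelli-Kohn-Nirenberg inequality is attained for $N\geq2$ if
\begin{enumerate}
\item[$(i)$] $a_c^*<a<a_c$ and $a\leq b<a+1$, or
\item[$(ii)$] $a\leq a_c^*$ and $b_{FS}^*(a)\leq b<a+1$.
\end{enumerate}
The proof needs neither the full spectrum of the linearized operator nor the asymptotics of two interacting bubbles. A completed square handles all nonradial modes, and Bernoulli's inequality handles the two bubbles. We also treat the endpoint $a=b$, where the earlier arguments leave an interval of parameters uncovered for $N=3$.

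\vspace{3mm}\noindent{\bf Keywords:} Caffarelli-Kohn-Nirenberg inequality; Bianchi-Egnell constant; Minimizers.

\vspace{3mm}\noindent{\bf AMS} Subject Classification: 35A23; 35J20; 46E35.
\end{abstract}

\maketitle

\section{Introduction}
Let $N\geq2$ and $a<a_c:=\frac{N-2}{2}$, and let $D^{1,2}_a(\bbr^N)$ be the completion of $C_c^\infty(\bbr^N\backslash\{0\})$ under the norm $\|u\|_{D^{1,2}_a}=(\int_{\bbr^N}|x|^{-2a}|\nabla u|^2dx)^{1/2}$. On this space the Caffarelli-Kohn-Nirenberg (CKN) inequality \cite{CKN1984} reads
\begin{equation}\label{ckn}
\big\||x|^{-b}u\big\|_{L^{p+1}(\bbr^N)}^2\leq C_{a,b,N}\|u\|^2_{D^{1,2}_a},\qquad p=\frac{N+2(1+a-b)}{N-2(1+a-b)}.
\end{equation}
Here $a\leq b<a+1$, with $a<b$ if $N=2$, and $C_{a,b,N}$ denotes the best constant.

\vskip0.12in

The symmetry of the extremal functions is governed by the curve
\[
b_{FS}(a)=\frac{N(a_c-a)}{2\sqrt{(a_c-a)^2+N-1}}+a-a_c
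\]
of Felli and Schneider \cite{FS2003}. Suppose that one of the following holds:
\begin{enumerate}
\item[$(1)$] $a<0$ and $b_{FS}(a)<b<a+1$;
\item[$(2)$] $0\leq a<a_c$, $a\leq b<a+1$ and $a+b>0$.
\end{enumerate}
Then, by \cite{CC1993,DEL2016,L1983}, equality holds in \eqref{ckn} for
\[
W(x)=\big(1+|x|^{(a_c-a)(p-1)}\big)^{-\frac{2}{p-1}},
\]
and hence on the cone $\mathcal{Z}=\{cW(\tau x)\mid c\in\bbr,\ \tau>0\}$. By \cite{A1976,T1976}, $W$ is also extremal for $a=b=0$, which is the Sobolev inequality.

\vskip0.12in

Bianchi and Egnell \cite{BE1991} showed that the Sobolev deficit controls the squared distance to the extremal functions, and K\"onig \cite{K2023,K2025} showed that the best constant in their estimate is attained. The corresponding problem for \eqref{ckn} is
\begin{equation}\label{problem}
c_{BE}:=\inf_{u\in D^{1,2}_a(\bbr^N)\backslash\mathcal{Z}}\frac{\|u\|^2_{D^{1,2}_a}-C_{a,b,N}^{-1}\big\||x|^{-b}u\big\|_{L^{p+1}(\bbr^N)}^2}{dist^2_{D^{1,2}_a}(u,\mathcal{Z})}.
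\end{equation}
Wei and Wu \cite{WW2022,WW2023} proved that $c_{BE}>0$ under $(1)$ or $(2)$. Set
\[
a_c^*=\bigg(1-\sqrt{\frac{N-1}{2N}}\bigg)a_c,\qquad b_{FS}^*(a)=\frac{(a_c-a)N}{a_c-a+\sqrt{(a_c-a)^2+N-1}}+a-a_c.
\]
Our purpose is to give a short and complete proof of their existence theorem \cite[Theorem~1.3]{WW2023}.

\begin{theorem}\label{main}
Let $N\geq2$ and let $(1)$ or $(2)$ hold. Suppose in addition that
\begin{enumerate}
\item[$(i)$] $a_c^*<a<a_c$ and $a\leq b<a+1$, or
\item[$(ii)$] $a\leq a_c^*$ and $b_{FS}^*(a)\leq b<a+1$.
\end{enumerate}
Then the infimum in \eqref{problem} is attained.
\end{theorem}

Like \cite{WW2023}, we keep K\"onig's outline: $c_{BE}$ lies strictly below a one-bubble level and a two-bubble level, and this makes minimizing sequences compact. The two families of test functions in Section~4 and the convexity argument in Section~5 come from \cite{K2023,K2025,WW2023}. What we remove is the analysis that makes up most of the proof in \cite{WW2023}.

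\begin{itemize}
\item \emph{The spectral gap.} Wei and Wu find the eigenvalues in every angular mode from P\"oschl-Teller theory, order them according to $(a,b)$, and then identify the eigenfunctions. Here $(i)$ and $(ii)$ enter as a single inequality, under which the nonradial part of the quadratic form dominates a perfect square. The radial part is triangular on the powers of $\tanh t$. In this variable the one-bubble estimate needs only three moments.
\item \emph{The two-bubble estimate.} The proofs in \cite{K2025,WW2023} expand the interaction integrals, and locate the nearest bubble with a rate of convergence by using the nondegeneracy of a maximum. We use the inner product of the two bubbles as the small parameter and never compute it. Bernoulli's inequality gives the coefficient $p$ where the exact expansion has $p+1$, and this is still enough. No rate is needed for the nearest bubble.
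\item \emph{Compactness.} We fix the distance to $\mathcal{Z}$ to be $1$. The one-bubble estimate then says that the sequence is bounded, and only one weak limit has to be extracted.
\end{itemize}
We use the extremality of $W$ and textbook analysis, but no result of \cite{K2023,K2025,WW2022,WW2023}, not even $c_{BE}>0$.

\vskip0.12in

Sections~2--5 contain the whole proof for $a<b$. For $a=b$ the exponent is critical, and the lemma of Lions invoked in \cite{WW2023} does not produce a nonzero weak limit. This was pointed out by Chakraborty, Ghosh and Karmakar \cite{CGK2025}, who found the third level that $c_{BE}$ must stay below. Their theorem includes the case $a=b$ of Theorem~\ref{main} for $N\geq4$, and goes beyond it. For $N=3$ it leaves out the interval
\[
a_c^*=\tfrac12\big(1-3^{-1/2}\big)\leq a<\tfrac12\big(1-(3/7)^{3/4}\big).
\]
The appendix treats $a=b$ by means of their level, and covers this interval with one explicit test function.

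\vskip0.12in

\noindent{\bf Notations.} We assume the hypotheses of Theorem~\ref{main} from now on, and put
\[
q=p+1,\qquad \alpha=\frac{2}{p-1},\qquad \gamma=\frac{a_c-a}{\alpha},\qquad n=2\alpha+2=\frac{N}{1+a-b}>2.
\]
The number $n$ is the artificial dimension of \cite{DEL2016}. We write $2^*=\frac{2N}{N-2}$, with $2^*=\infty$ for $N=2$. The letter $C$ stands for constants that do not depend on the functions involved.

\section{Preliminaries}
The assumptions $(i)$ and $(ii)$ are used only through
\begin{equation}\label{hyp}
2n\gamma^2=(p^2-1)(a_c-a)^2\leq N-1.
\end{equation}
In case $(i)$ we have $N\geq3$, and \eqref{hyp} follows from $(a_c-a)^2\leq\frac{N-1}{2N}a_c^2$ and $p^2-1\leq 2N/a_c^{2}$. In case $(ii)$, since $b+a_c-a=N/q$, the condition $b\geq b^*_{FS}(a)$ means $p(a_c-a)\leq\sqrt{(a_c-a)^2+N-1}$, which is \eqref{hyp}.

\vskip0.12in

On the cylinder $\cC=\bbr\times\mathbb{S}^{N-1}$, with coordinates $(t,\theta)$, let
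\[
\Psi(t)=(\cosh t)^{-\alpha},\qquad \Psi_s(t)=\Psi(t-s),\qquad z=\tanh t.
\]
Then $\Psi^{p-1}=1-z^2$, $\Psi'=-\alpha z\Psi$ and $-\Psi''+\alpha^2\Psi=\alpha(\alpha+1)\Psi^p$. Let $d\mu$ be the multiple of $dt\,d\theta$ with $\int\Psi^qd\mu=1$, and let $\|\cdot\|_r$ be the norm of $L^r(\cC,d\mu)$. We give $H^1(\cC)$ the Hilbert norm
\[
\|v\|^2=\langle v,v\rangle=\frac{1}{\alpha(\alpha+1)}\int\big(|\partial_tv|^2+\alpha^2v^2+\gamma^{-2}|\nabla_\theta v|^2\big)d\mu.
\]
By the equation for $\Psi$,
\begin{equation}\label{pair}
\langle v,\Psi_s\rangle=\int v\Psi_s^p\,d\mu,\qquad \|\Psi_s\|=\|\Psi_s\|_q=1.
\end{equation}
The image of $\Psi^qd\mu$ under $z$ is the probability measure $d\nu$ on $(-1,1)$ proportional to $(1-z^2)^\alpha dz$. Integration by parts gives
\begin{equation}\label{mom}
\int z^{2j}d\nu=\frac{1\cdot3\cdots(2j-1)}{(n+1)(n+3)\cdots(n+2j-1)}.
\end{equation}

\vskip0.12in

The Emden-Fowler transformation $u(x)=|x|^{a-a_c}v(\gamma\ln|x|,x/|x|)$ maps $D^{1,2}_a(\bbr^N)$ onto $H^1(\cC)$ (cf. \cite{CW2001}). It turns the two norms in \eqref{ckn} into constant multiples of $\|v\|_q$ and $\|v\|$, and $\mathcal{Z}$ into $\mathcal{Y}=\{c\Psi_s\mid c,s\in\bbr\}$. Since $W$ is extremal, \eqref{ckn} and \eqref{problem} become
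\begin{equation}\label{cyl}
\|v\|_q\leq\|v\|\qquad\text{and}\qquad c_{BE}=\inf_{v\notin\mathcal{Y}}\frac{\|v\|^2-\|v\|_q^2}{d(v)^2}\geq0,
\end{equation}
where $d(v)=dist(v,\mathcal{Y})$. The following description of $d$ is standard (cf. \cite{DEFFL2022,K2025}).

\begin{lemma}\label{dist}
Let $M(v)=\sup_{s\in\bbr}|\langle v,\Psi_s\rangle|$. This supremum is attained, and $d(v)^2=\|v\|^2-M(v)^2$. After a translation in $t$ and possibly a change of sign,
\[
v=M(v)\Psi+\rho,\qquad \langle\rho,\Psi\rangle=\langle\rho,\Psi'\rangle=0,\qquad\|\rho\|=d(v).
\]
\end{lemma}
\begin{proof}
The squared distance from $v$ to the line $\bbr\Psi_s$ is $\|v\|^2-\langle v,\Psi_s\rangle^2$. The function $s\mapsto\langle v,\Psi_s\rangle$ is $C^1$ and tends to $0$ at $\pm\infty$, so its modulus has a maximum point. We move this point to $s=0$, where the derivative $-\langle v,\Psi'\rangle$ must then vanish. Finally, $\langle\Psi,\Psi'\rangle=0$ by parity.
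\end{proof}

In particular, \eqref{cyl} gives
\begin{equation}\label{be}
\|v\|_q^2\leq(1-c_{BE})\|v\|^2+c_{BE}M(v)^2=M(v)^2+(1-c_{BE})d(v)^2
\end{equation}
for every $v\in H^1(\cC)$, including $v\in\mathcal{Y}$.

\section{Spectral gap inequality}
\begin{proposition}\label{gap}
If $\rho\in H^1(\cC)$ and $\langle\rho,\Psi\rangle=\langle\rho,\Psi'\rangle=0$, then
\[
p\int\Psi^{p-1}\rho^2d\mu\leq\frac{n}{n+4}\|\rho\|^2.
\]
The function $\rho=\Psi P$, where $P=(n+1)z^2-1$, satisfies both constraints and gives equality.
\end{proposition}
\begin{proof}
Put $\lambda_j=(\alpha+j)(\alpha+j+1)$. Since $p\lambda_0/\lambda_2=\frac{n}{n+4}$, we have to show that
\begin{equation}\label{gap2}
\lambda_0\|\rho\|^2\geq\lambda_2\int(1-z^2)\rho^2d\mu.
\end{equation}
Write $\rho$ as its mean over $\mathbb{S}^{N-1}$ plus a remainder. Both sides of \eqref{gap2} split accordingly, and the mean inherits the constraints. So there are two cases.

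Suppose that $\rho$ has zero spherical mean. By \eqref{hyp}, $\alpha^2+\gamma^{-2}(N-1)\geq(\alpha+2)^2$. The Poincar\'e inequality on $\mathbb{S}^{N-1}$ and an integration by parts in $t$ give
\begin{align*}
\lambda_0\|\rho\|^2&\geq\int\big(|\partial_t\rho|^2+(\alpha+2)^2\rho^2\big)d\mu\\
&=\int\big(\partial_t\rho+(\alpha+2)z\rho\big)^2d\mu+\lambda_2\int(1-z^2)\rho^2d\mu.
\end{align*}

Suppose that $\rho=\rho(t)$. Differentiation gives
\[
(-\partial_t^2+\alpha^2)(\Psi z^j)=(1-z^2)\Psi\big(\lambda_jz^j-j(j-1)z^{j-2}\big).
\]
This action is triangular and the $\lambda_j$ are distinct. Hence there are polynomials $P_j$ of degree $j$, beginning with $1,z,P$, such that $\phi_j=\Psi P_j(z)$ satisfies
\[
\lambda_0\langle\phi_j,v\rangle=\lambda_j\int(1-z^2)\phi_jv\,d\mu\qquad\text{for all }v\in H^1(\cC).
\]
(They are the Gegenbauer polynomials.) The $\phi_j$ are thus orthogonal both in $H^1(\cC)$ and in $L^2((1-z^2)d\mu)$. They are complete among the functions of $t$ in the latter space, because polynomials are dense in $L^2(d\nu)$. Let $c_j$ be the coefficients of $\rho$ in the resulting orthonormal basis. As $\phi_0=\Psi$ and $\phi_1=-\Psi'/\alpha$, we have $c_0=c_1=0$. Bessel's inequality in $H^1(\cC)$ now gives $\lambda_0\|\rho\|^2\geq\sum\lambda_jc_j^2\geq\lambda_2\sum c_j^2$. This is \eqref{gap2}, and equality holds for $\phi_2=\Psi P$.
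\end{proof}

\section{Energy estimates of $c_{BE}$}
\begin{proposition}\label{one}
We have $c_{BE}<\frac{4}{n+4}$.
\end{proposition}
\begin{proof}
Take $v=\Psi(1+\ve P)=(1+n\ve)\Psi-(n+1)\ve\Psi^p$. For small $\ve>0$ this is a positive increasing function of $\Psi\in(0,1]$, so it is even and decreasing in $|t|$. The rearrangement inequality $\int_\bbr fg\leq\int_\bbr f^*g^*$ \cite[Theorem~3.4]{LL2001} gives $0<\int v\Psi_s^pd\mu\leq\int v\Psi^pd\mu=1$. Thus $M(v)=1$ and $d(v)=\ve\|\Psi P\|$. Since $P$ is bounded and $\int Pd\nu=0$,
\[
\|v\|_q^2=\Big(\int(1+\ve P)^qd\nu\Big)^{2/q}=1+p\ve^2\int P^2d\nu+\frac{p(p-1)}{3}\ve^3\int P^3d\nu+O(\ve^4).
\]
The quadratic term equals $\frac{n}{n+4}d(v)^2$ by Proposition~\ref{gap}. By \eqref{mom},
\[
\int P^3d\nu=\frac{15(n+1)^2}{(n+3)(n+5)}-\frac{9(n+1)}{n+3}+2=\frac{8n(n-1)}{(n+3)(n+5)}>0.
\]
So for small $\ve>0$, \eqref{be} yields $1-c_{BE}>\frac{n}{n+4}$.
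\end{proof}

\begin{proposition}\label{two}
We have $c_{BE}<2-2^{2/q}$.
\end{proposition}
\begin{proof}
The function $F(s)=\langle\Psi,\Psi_s\rangle=\int\Psi^p\Psi_sd\mu$ is continuous, even and positive. It tends to $0$ at infinity, and $F(s)<F(0)=1$ for $s\neq0$. Take $v=\Psi+\Psi_s$ with $s\to+\infty$, and put $\delta=F(s)$. Then $\|v\|^2=2+2\delta$.

We have $M(v)=F(\tau)+F(s-\tau)$ for some $\tau=\tau(s)$, and by symmetry we may take $\tau\leq s/2$. Since $M(v)\geq1$ and $F(s-\tau)\to0$, we get $F(\tau)\to1$, that is, $\tau\to0$. From $|\Psi'|\leq\alpha\Psi$ we have $\Psi_{s-\tau}\leq e^{\alpha|\tau|}\Psi_s$. Therefore
\[
M(v)\leq1+e^{\alpha|\tau|}\delta=1+\delta+o(\delta).
\]
For $x,y>0$, Bernoulli's inequality gives
\[
(x+y)^q=x(x+y)^p+y(x+y)^p\geq x^q+y^q+p(x^py+xy^p).
\]
Hence $\|v\|_q^q\geq2+2p\delta$ by \eqref{pair}. Inserting these bounds in \eqref{be}, we find $(2+2p\delta)^{2/q}\leq2-c_{BE}+2\delta+o(\delta)$, that is,
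\[
c_{BE}\leq2-2^{2/q}-2\Big(4^{1/q}\Big(1-\frac1q\Big)-1\Big)\delta+o(\delta).
\]
The strictly convex function $4^{-x}$ agrees with $1-x$ at $x=0$ and $x=\frac12$. As $q>2$, it follows that $4^{-1/q}<1-\frac1q$, and it suffices to take $s$ large.
\end{proof}

\section{Proof of the main result}
\noindent\textbf{Proof of Theorem~\ref{main}:}
Write $c=c_{BE}\in[0,1)$. Take a minimizing sequence for \eqref{cyl} with $d(v_k)=1$, and put $m_k=M(v_k)$. Then
\begin{equation}\label{min}
\|v_k\|^2=m_k^2+1,\qquad\|v_k\|_q^2=m_k^2+1-c+o(1).
\end{equation}
These relations are unaffected by translations in $t$ and changes of sign. We pass to subsequences freely.

\vskip0.06in
{\bf Step~1.}\quad The sequence is bounded.

Suppose that $m_k\to\infty$, and write $v_k=m_k\Psi+\rho_k$ as in Lemma~\ref{dist}, so that $\|\rho_k\|_q\leq\|\rho_k\|=1$ and $\int\Psi^p\rho_kd\mu=0$. Since $q>2$, the functional $\|\cdot\|_q^2$ is $C^2$ on $L^q\backslash\{0\}$. By Taylor's formula and Proposition~\ref{gap},
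\[
\|v_k\|_q^2=m_k^2\Big\|\Psi+\frac{\rho_k}{m_k}\Big\|_q^2=m_k^2+p\int\Psi^{p-1}\rho_k^2d\mu+o(1)\leq m_k^2+\frac{n}{n+4}+o(1).
\]
With \eqref{min} this gives $c\geq\frac4{n+4}$, contrary to Proposition~\ref{one}. So we may assume that $m_k\to m<\infty$.

\vskip0.06in
{\bf Step~2.}\quad After translations, $v_k\rightharpoonup f\neq0$ in $H^1(\cC)$.

This is Lions' argument. If the claim fails, every sequence of translates of $v_k$ tends weakly to $0$. Let $2<r<2^*$ and $\cC_j=(j,j+1)\times\mathbb{S}^{N-1}$, $j\in\mathbb{Z}$. Rellich's theorem gives $\sup_j\|v_k\|_{L^r(\cC_j)}\to0$. Summing the Sobolev inequalities on the $\cC_j$, we obtain
\[
\|v_k\|_r^r\leq C\|v_k\|^2\sup_j\|v_k\|_{L^r(\cC_j)}^{r-2}\to0.
\]
Then $m=0$ by \eqref{pair} and H\"older's inequality, so $\|v_k\|\to1$ and $\|v_k\|_q^2\to1-c>0$. If $a<b$, then $q<2^*$ and the choice $r=q$ gives a contradiction. If $a=b$, these limits contradict Proposition~\ref{end} in the appendix.

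\vskip0.06in
{\bf Step~3.}\quad The convergence is strong.

Let $g_k=v_k-f$. We may assume that $g_k\to0$ a.e. and that the limits in
\[
A=\|f\|_q^2>0,\qquad B=\lim\|g_k\|_q^2,\qquad G=\lim\|g_k\|^2\geq B
\]
exist. Weak convergence gives $m^2+1=\|f\|^2+G$, and the Brezis-Lieb lemma \cite{BL1983} gives $\|v_k\|_q^q=\|f\|_q^q+\|g_k\|_q^q+o(1)$. Hence, by \eqref{min},
\begin{equation}\label{split}
(A^{q/2}+B^{q/2})^{2/q}=(1-c)(\|f\|^2+G)+cm^2.
\end{equation}
We have $M(f)\leq m$ by weak convergence. Also $\limsup M(g_k)\leq m$. Indeed, $\langle g_k,\Psi_s\rangle\to0$ uniformly on bounded sets of $s$, while $|\langle g_k,\Psi_s\rangle|\leq m_k+|\langle f,\Psi_s\rangle|$ and the last term tends to $0$ as $|s|\to\infty$. Applying \eqref{be} once to $f$ and once to $g_k$, we deduce from \eqref{split} that
\begin{equation}\label{both}
(A^{q/2}+B^{q/2})^{2/q}\geq\max\{A+(1-c)G,\ B+(1-c)A\}.
\end{equation}
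Let $x=\min\{A,B\}/\max\{A,B\}\in[0,1]$. By \eqref{both}, $G\geq B$ and the convexity of $x\mapsto(1+x^{q/2})^{2/q}$,
\[
1+(1-c)x\leq(1+x^{q/2})^{2/q}\leq1+(2^{2/q}-1)x.
\]
Proposition~\ref{two} forces $x=0$, so $B=0$, and then \eqref{both} gives $G=0$. Thus $v_k\to f$ in $H^1(\cC)$. It follows that $d(f)=1$ and $\|f\|^2-\|f\|_q^2=c$, so $f$ is a minimizer.
\hfill$\Box$

\section{Appendix: The endpoint case $a=b$}
Here $N\geq3$, $n=N$ and $q=2^*$, so a sequence can also concentrate at a point. The level at which this happens, and its comparison with $\frac{4}{N+4}$ for $N\geq4$, are due to \cite{CGK2025}.

\begin{proposition}\label{end}
Let $a=b$ and $\sigma_N=\big(\frac{N-1}{2N}\big)^{\frac{N-1}{N}}$. If $\|v_k\|\to1$ and $\|v_k\|_r\to0$ for some $r\in(2,q)$, then $\limsup\|v_k\|_q^2\leq\sigma_N$. Moreover, $\sigma_N<1-c_{BE}$.
\end{proposition}
\begin{proof}
The sharp Sobolev inequality is the first inequality in \eqref{cyl} with the same $\alpha$ and $\mu$, but with $\gamma$ replaced by $1$. Applied to $w(\gamma t,\theta)$, it gives
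\[
\|w\|_q^2\leq\gamma^{1+2/q}\|w\|^2+C\|w\|_2^2\qquad\text{for all }w\in H^1(\cC),
\]
and $\gamma^{1+2/q}=\gamma^{2(N-1)/N}\leq\sigma_N$ by \eqref{hyp}. Take $w_k=(|v_k|-1)_+$, so that $\|w_k\|\leq\|v_k\|$. Both $w_k^2$ and $(|v_k|-w_k)^q$ are bounded by $|v_k|^r$. Hence $\|w_k\|_2\to0$ and $\|v_k\|_q=\|w_k\|_q+o(1)$, which proves the first claim.

The convex function $y\ln(y/2)$ equals $-\ln2$ at $y=\frac12$ and $y=1$, so $\sigma_N\leq\frac12$. For $N\geq4$, Proposition~\ref{one} gives $c_{BE}<\frac12$, and the second claim follows.

Let $N=3$. Then $\alpha=\frac12$, $p=5$, $P=4z^2-1$ and $d\nu=\frac2\pi\sqrt{1-z^2}\,dz$. We test \eqref{be} with
\[
v=\Psi(7+P)=\Psi(6+4z^2),\qquad\text{for which}\quad v'=5z(1-2z^2)\Psi.
\]
We have $\Psi_s^5=\Psi^5h_s(z)$ with $h_s(z)=(\cosh s-z\sinh s)^{-5/2}$, and
\[
\frac{d^3}{dz^3}(1-z^2)^{7/2}=105z(1-2z^2)\sqrt{1-z^2}.
\]
Integrating by parts once in $t$ and three times in $z$, we get
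\[
\frac{d}{ds}\langle v,\Psi_s\rangle=\int v'\Psi_s^5d\mu=5\int z(1-2z^2)h_s\,d\nu=-\frac{2}{21\pi}\int_{-1}^1(1-z^2)^{7/2}h_s'''(z)\,dz.
\]
Since $h_s'''$ has the sign of $s$, the positive function $\langle v,\Psi_s\rangle$ is largest at $s=0$. Thus $M(v)=7$.

By \eqref{mom}, the integrals $\int(4z^2)^jd\nu$ for $j=0,\dots,6$ are $1,1,2,5,14,42,132$. Therefore
\[
d(v)^2=\|\Psi P\|^2=\frac{\lambda_2}{\lambda_0}\int P^2d\nu=\frac{35}{3},\qquad\|v\|_6^6=\int(6+4z^2)^6d\nu=162996.
\]
As $54.62^3<162951$ and $0.481^3>0.1112>\frac19$, we conclude from \eqref{be} that
\[
1-c_{BE}>\frac{3}{35}(54.62-49)>0.481>9^{-1/3}=\sigma_3.\qedhere
\]
\end{proof}

\end{document}
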